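\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\allowdisplaybreaks[4]

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\numberwithin{equation}{section}

\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Proj}{Proj}

\begin{document}

\title[The gap above the smallest alpha invariant]{The gap above the smallest alpha invariant of K-semistable Fano manifolds}
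\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a K-semistable Fano manifold $X\not\cong\bP^n$ of dimension $n$ and Picard number $\rho$ satisfies $n+1-1/\alpha(X)\geq (3n)^{-3\rho-5}$, and we give an effective bound in terms of $n$ alone. K\"ahler--Einstein examples show that the exponent must grow linearly with $\rho$, and that the gap can be smaller than $\exp(-c\sqrt{n\log n})$.
\end{abstract}

\maketitle

\section{Introduction}
All varieties are defined over $\bC$. A {\it Fano manifold} is a smooth projective variety $X$ with $-K_X$ ample. It carries a K\"ahler--Einstein metric exactly when it is K-polystable (see \cite{CDS, Tia15}). Tian's {\it alpha invariant} $\alpha(X)$ measures the worst singularities of anti-canonical $\bQ$-divisors. Large alpha invariant implies K-stability \cite{Tia87, OS}. In the opposite direction, K-semistability bounds $\alpha(X)$ from below. The inequality in the next theorem is due to Fujita and Odaka, and the equality case to Jiang.

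\begin{thm}[{\cite[Theorem 3.5]{FO}, \cite[Theorem 1.2]{J}}]\label{thm J}
A K-semistable Fano manifold $X$ of dimension $n$ satisfies $\alpha(X)\geq\frac1{n+1}$, with equality only for $X\cong\bP^n$.
\end{thm}

We ask how closely other manifolds can approach this bound. Define the {\it gap}
$$
\eps(X):=n+1-\frac{1}{\alpha(X)}.
$$
Jiang \cite[Conjecture 1.6]{J} conjectured that $\eps(X)\geq 1$ for every K-semistable Fano manifold $X\not\cong\bP^n$. Liu and Zhuang \cite{LZ22} raised the same question for singular $\bQ$-Fano varieties. J.~Liu and Zhu \cite{LZ26} found singular K-polystable toric varieties with $\eps=\frac12$. Wu \cite{Wu} showed that K-polystable toric varieties realize every rational value of $\alpha$ in $[\frac1{n+1},\frac12]$, so there is no gap at all without smoothness.

Our main theorem is an effective form of Theorem \ref{thm J}, with no additional hypothesis.

\begin{thm}\label{thm main}
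Let $X\not\cong\bP^n$ be a K-semistable Fano manifold of dimension $n$ and Picard number $\rho$. Then
$$
\eps(X)\geq\frac{1}{9n^5\cdot\min\{(24n^3)^{\rho},\,(-K_X)^n\}}.
$$
In particular, $\eps(X)\geq(3n)^{-3\rho-5}$ and $\eps(X)\geq\frac1{27}n^{-n-5}$.
\end{thm}

The dependence on $\rho$ cannot be removed.

\begin{thm}\label{thm ex}
There is a constant $n_*$ with the following property. For all integers $n\geq n_*$ and $4\leq\rho\leq\frac1{20}\sqrt{n/\log n}$, there is a K\"ahler--Einstein Fano manifold $X$ of dimension $n$ and Picard number $\rho$ such that
$$
0<\eps(X)\leq 100\Big(\frac{100\rho}{n}\Big)^{\rho-3}.
$$
\end{thm}

Let $\eps(n)$ be the infimum of $\eps(X)$ over all K-semistable Fano manifolds $X\not\cong\bP^n$ of dimension $n$. Let $\eps(n,\rho)$ be the infimum over those of Picard number $\rho$. The two theorems immediately give the following; for (2), take $\rho$ as large as possible in Theorem \ref{thm ex}.

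\begin{cor}\label{cor}
For all sufficiently large $n$:
\begin{enumerate}
\item $n^{-5\rho}\leq\eps(n,\rho)\leq n^{-\rho/10}$ whenever $4\leq\rho\leq\frac1{20}\sqrt{n/\log n}$;
\item $\frac1{27}n^{-n-5}\leq\eps(n)\leq\exp\big(-\frac1{50}\sqrt{n\log n}\big)$.
\end{enumerate}
\end{cor}

Thus $\log(1/\eps(n,\rho))$ has exact order $\rho\log n$ in the range of (1). Jiang's conjectural inequality $\eps(X)\geq1$ fails even if $1$ is replaced by any fixed negative power of $n$, while a bound of that form does hold when the Picard number is bounded.

The proof of Theorem \ref{thm main} starts with a quantitative version of \cite[Proposition 3.1]{J}. It produces a prime divisor $E$ such that $-K_X-(n+1)E$ is very close to an effective divisor of very small degree. We then bound the intersection numbers of boundaries of small degree with extremal curves, and conclude by the pigeonhole principle.

The manifolds in Theorem \ref{thm ex} are abelian covers of blow-ups of weighted projective spaces, with weights chosen by the Chinese remainder theorem. We prove stability on the weighted projective space by the adjunction method of Abban and Zhuang \cite{AZ}. It survives the blow-up because the volume changes by an exponentially small proportion. Related computations for projective space with one or several hypersurfaces as boundary appear in \cite{LS, SZZ}.

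We do not determine the order of $\log(1/\eps(n))$: Corollary \ref{cor} only places it between $\sqrt{n\log n}$ and $n\log n$. We expect the examples to be closer to the truth.

\begin{conj}
$\log(1/\eps(n))=n^{1/2+o(1)}$ as $n\to\infty$.
\end{conj}

\section{Preliminaries}
Our terminology follows \cite{KM, Laz}. A {\it valuation over} a variety means $v=\ord_F$ for a prime divisor $F$ over it.

\begin{definition}
The {\it alpha invariant} of a Fano manifold $X$ is
$$\alpha(X):=\inf\{\lct(X;D)\mid 0\leq D\sim_\bQ-K_X\}.$$
\end{definition}

\begin{thm}[{\cite[Theorem 1.7]{B}}]\label{thm B}
If $\alpha(X)\leq1$, then this infimum is attained by a $\bQ$-divisor.
\end{thm}

\begin{definition}
Let $(W,\Delta)$ be a projective klt pair, $L$ an ample $\bQ$-Cartier divisor, and $v=\ord_F$ a valuation over $W$ with log discrepancy $A_{W,\Delta}(v)$. Put
$$
S(L;v):=\frac1{\vol(L)}\int_0^\infty\vol(L-xF)\,\mathrm{d}x,\qquad
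\delta(W,\Delta;L):=\inf_v\frac{A_{W,\Delta}(v)}{S(L;v)}.
$$
When $tL$ is Cartier, a {\it $t$-basis type divisor} is a divisor $\frac{1}{t\,h^0(tL)}\sum_i\operatorname{div}(s_i)$, where $(s_i)$ is a basis of $H^0(W,tL)$. Let $S_t(L;v)$ be the maximum of $v(D)$ over all such divisors $D$. It is attained by any basis compatible with the filtration defined by $v$.
\end{definition}

\begin{thm}\label{thm delta}
Let $(W,\Delta)$ be as above, and let $L$ be ample and Cartier.
\begin{enumerate}
\item {\rm(\cite[Corollary 3.6]{BJ})} We have $S_t(L;v)\to S(L;v)$. For every $\theta>0$ there is $t_0$ such that $S_t(L;v)\leq(1+\theta)S(L;v)$ for all $t\geq t_0$ and all $v$.
\item {\rm(\cite[Corollary 7.16]{BJ})} If $W$ is toric and $\Delta=0$, then $\delta(W,0;L)$ is computed by a torus-invariant prime divisor on $W$.
\item {\rm(\cite[Theorem B]{BL}, proved there for pairs)} The invariant $\delta$ is lower semicontinuous in polarized $\bQ$-Gorenstein families of klt pairs over a normal base.
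\end{enumerate}
\end{thm}

K-stability enters only through the following criteria.

\begin{thm}\label{thm K}
Let $(W,\Delta)$ be a projective klt pair with $L=-(K_W+\Delta)$ ample.
\begin{enumerate}
\item {\rm(\cite{Fuj19, Li, FO, BJ})} The pair is K-semistable if and only if $\delta(W,\Delta;L)\geq1$. It is K-stable if $\delta(W,\Delta;L)>1$.
\item {\rm(\cite[Theorem 1.2]{LZhu})} Let $\phi\colon X\to W$ be a finite Galois cover with $K_X=\phi^*(K_W+\Delta)$. Then $X$ is K-polystable if and only if $(W,\Delta)$ is.
\end{enumerate}
\end{thm}

\section{Proof of main theorem}
In this section $X$ is a K-semistable Fano manifold of dimension $n\geq2$. We write
$$
L=-K_X,\qquad V=L^n,\qquad \deg D=\frac{L^{n-1}\cdot D}{V},\qquad \eps=\eps(X),
$$
and $A(v)=A_{X,0}(v)$, $S(v)=S(L;v)$. Thus $S(v)\leq A(v)$ for all $v$. Numerical and $\bQ$-linear equivalence of divisors agree on $X$.

In each extremal ray of $\overline{NE}(X)$, choose a curve of smallest $L$-degree. We call these the {\it extremal curves}. They generate $\overline{NE}(X)$.

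\begin{lem}\label{lem cone}
If $\Theta\geq0$ and $(X,\Theta)$ is log canonical, then $\Theta\cdot C\geq L\cdot C-2n$ for every extremal curve $C$.
\end{lem}
\begin{proof}
By scaling $\Theta$ and taking a limit, we may assume that the pair is klt. We may also assume $(K_X+\Theta)\cdot C<0$. By \cite[Theorem 3.7]{KM}, the ray of $C$ contains a curve $C'$ with $-(K_X+\Theta)\cdot C'\leq2n$. Since $C\equiv\mu C'$ with $0<\mu\leq1$, the same bound holds for $C$.
\end{proof}

The next lemma is an elementary geometric analogue of Zhang's inequality on successive minima \cite{Zha}.

\begin{lem}\label{lem two}
Let $D_1,D_2\sim_\bQ L$ be effective $\bQ$-divisors with no common component. Then $(n+1)S(v)\geq v(D_1)+v(D_2)$ for every $v$.
\end{lem}
\begin{proof}
Choose $l$ such that $lL$ is very ample and $lD_i=\operatorname{div}(s_i)$ with $s_i\in H^0(lL)$. Take general $s_3,\dots,s_{n+1}\in H^0(lL)$. The $n+1$ sections have no common zero, so $\bigoplus_tH^0(tlL)$ is a finite module over the polynomial ring $\bC[s_1,\dots,s_{n+1}]$.

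Choose homogeneous elements $e_j$ of this module which form a basis over the fraction field. The products $e_js_1^{b_1}\cdots s_{n+1}^{b_{n+1}}$ of degree $t$ are linearly independent, and their number is $(1-o(1))h^0(tlL)$. The average of each exponent $b_i$ is $\frac{t}{n+1}+O(1)$. Complete these products to a basis and let $t\to\infty$.
\end{proof}

\begin{prop}\label{prop main}
Assume that $\eps\leq n^{-4}$. Then there are a prime divisor $E$ on $X$, an effective $\bQ$-divisor $\Gamma$, and a rational number $0\leq\eta\leq n^3\eps$ such that
$$
L-(n+1)E\equiv\Gamma-\eta L,\qquad \deg\Gamma\leq9n^2\eta,\qquad \Gamma+2(n+1)^2L\ \text{ is nef}.
$$
\end{prop}
\begin{proof}
Put $\tau=1/\alpha(X)=n+1-\eps$. By Theorem \ref{thm B}, there are $0\leq D\sim_\bQ L$ and $v$ with $v(D)=\tau A(v)$. Set $\ell=n\binom{n+1}2$ and $c=(1+\ell\eps)/\tau$. Then $\ell+1\leq n^3$ and $c<1$.

We claim that $\lfloor cD\rfloor\neq0$. Nadel vanishing gives $H^i(\OO_X(jL)\otimes\cJ(cD))=0$ for $i>0$ and $j\geq0$. The divisor $\binom{n+1}2L=K_X+\big(\binom{n+1}2+1\big)L$ is base point free by the Angehrn--Siu theorem \cite{AS}. Hence $\OO_X(\ell L)\otimes\cJ(cD)$ is globally generated, by Castelnuovo--Mumford regularity \cite[Theorem 1.8.5]{Laz}.

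Suppose that $\lfloor cD\rfloor=0$. Then $\cJ(cD)$ is trivial in codimension one, so the divisor $\ell D_2$ of a general section of this sheaf has no common component with $D$. Moreover,
$$
\ell\, v(D_2)\geq v(\cJ(cD))>c\,v(D)-A(v)=\ell\eps A(v).
$$
Lemma \ref{lem two} gives $(n+1)S(v)>(\tau+\eps)A(v)=(n+1)A(v)$. This contradiction proves the claim.

We may therefore write $D=aE+D'$, with $E$ prime, $D'\geq0$ and $1/c\leq a\leq\tau$. Define $\eta\geq0$ by $1+\eta=(n+1)/a$, and put $\Gamma=(1+\eta)D'$. Then $L-(n+1)E\equiv\Gamma-\eta L$, and
$$
1+\eta\leq(\tau+\eps)c=1+\ell\eps+c\eps\leq1+n^3\eps\leq1+\frac1n.
$$
The pair $(X,\frac1{n+1}D')$ is log canonical. By Lemma \ref{lem cone}, $L+s_0D'$ is nef for $s_0=\frac1{2n(n+1)}$. Hence $\Gamma+2(n+1)^2L$ is nef.

It remains to bound $\deg\Gamma$. We have $\vol(L+sD')\geq V$ for all $s\geq0$, and for $s\geq s_0$
$$
\vol(L+sD')\geq(L+s_0D')^n\geq(L+s_0D')\cdot L^{n-1}=V(1+s_0\deg D').
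$$
Since $L-xE\equiv(1-\frac xa)(L+\frac x{a-x}D')$ for $0\leq x<a$, we obtain
\begin{align*}
1\geq S(\ord_E)&\geq\int_0^a\Big(1-\frac xa\Big)^n\mathrm{d}x+s_0\deg D'\int_{as_0/(1+s_0)}^a\Big(1-\frac xa\Big)^n\mathrm{d}x\\
&=\frac1{1+\eta}\Big(1+\frac{s_0\deg D'}{(1+s_0)^{n+1}}\Big).
\end{align*}
As $(1+s_0)^{n+1}\leq2$, this gives $\deg D'\leq4n(n+1)\eta$. Thus $\deg\Gamma\leq4(n+1)^2\eta\leq9n^2\eta$.
\end{proof}

Effective divisors of degree at most $1$ can have very large intersection numbers with extremal curves, because a prime divisor can have extremely small degree. For boundaries this does not happen.

\begin{prop}\label{prop boundary}
Let $\Delta$ be a $\bQ$-divisor on $X$ with coefficients in $[0,1]$ and $\deg\Delta\leq1$. Then every extremal curve $C$ satisfies
$$|\Delta\cdot C|\leq12n^3-4n^2\,L\cdot C.$$
\end{prop}
\begin{proof}
Let $F$ be a prime divisor on $X$, and let $\nu\colon\tilde F\to F$ be a resolution. By Kawamata--Viehweg vanishing, $h^0(K_{\tilde F}+j\nu^*L)$ is a polynomial of degree $n-1$ in $j\geq1$. It is therefore nonzero for some $1\leq j\leq n$. Now $\nu_*\omega_{\tilde F}\subseteq\omega_F=\OO_F(F-L)$, and $H^1(X,(j-1)L)=0$. Hence $|F+(j-1)L|$ has a member not containing $F$.

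Apply this to each component of $\Delta$. It follows that the stable base locus of $M:=\Delta+(n-1)L$ contains no divisor. Resolving a suitable multiple of $M$, we find a birational morphism $\mu\colon X'\to X$ and a nef $\bQ$-divisor $M'$ with $\mu_*M'=M$. Put $s=\frac1{2n^2}$. Since $\deg M\leq n$, Siu's inequality \cite[Example 2.2.33]{Laz} gives
$$
\vol(L-s\Delta)\geq\vol(L-sM)\geq\vol(\mu^*L-sM')\geq V-ns\,L^{n-1}\cdot M\geq\frac V2.
$$

Choose $t$ large and divisible such that $h^0(t(L-s\Delta))\geq\frac25h^0(tL)$ and $S_t(L;v)\leq\frac65S(v)$ for all $v$. Let $\mathfrak b$ be the base ideal of $|t(L-s\Delta)|$. Extending a basis of $H^0(t(L-s\Delta))\subseteq H^0(tL)$, we get
$$
\frac25\Big(s\,v(\Delta)+\frac{v(\mathfrak b)}t\Big)\leq S_t(L;v)\leq\frac65A(v)
$$
for all $v$. By Bertini's theorem, $(X,\frac13(s\Delta+\Delta'))$ is log canonical for a general member $t\Delta'\in|t(L-s\Delta)|$. Lemma \ref{lem cone}, applied to $\frac s3\Delta$ and to $\frac13\Delta'$, yields
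$$
L\cdot C-2n\leq\frac s3\,\Delta\cdot C\leq2n-\frac23L\cdot C.
$$
Multiplying by $3/s=6n^2$ proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm main}]
Since $X\not\cong\bP^n$, we have $n\geq2$. Put $J=(24n^3)^\rho$, and suppose that $9n^5\eps\min\{J,V\}<1$. Take $E,\Gamma,\eta$ from Proposition \ref{prop main}, and consider the integral divisor
$$N=L-(n+1)E\equiv\Gamma-\eta L.$$
It suffices to show that $N$ is numerically equivalent to an effective $\bQ$-divisor. Indeed, this forces $\alpha(X)\leq\frac1{n+1}$, contrary to Theorem \ref{thm J}.

{\it Case 1: $9n^5\eps J<1$.} Then $J\eta<1$ and $J\deg\Gamma<1$. For $0\leq j\leq J$, consider the integral divisor
$$
N_j=jN-\lfloor j\Gamma\rfloor\equiv\{j\Gamma\}-j\eta L.
$$
Proposition \ref{prop boundary} applies to $\{j\Gamma\}$, so $|N_j\cdot C|<12n^3$ for every extremal curve $C$. A numerical class is determined by its degrees on $\rho$ suitable extremal curves. Hence the $N_j$ lie in at most $J$ classes, and $N_i\equiv N_j$ for some $i<j$. Then
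$$(j-i)N\equiv\lfloor j\Gamma\rfloor-\lfloor i\Gamma\rfloor\geq0.$$

{\it Case 2: $9n^5\eps V<1$.} Then $9n^2\eta V<1$. The integer $L^{n-1}\cdot N=V(\deg\Gamma-\eta)$ lies in $(-1,1)$, so it vanishes and $\deg\Gamma=\eta$. Since $\Gamma+2(n+1)^2L$ is nef and $\Gamma$ is effective,
$$
L^{n-2}\cdot N^2=L^{n-2}\cdot\Gamma^2-\eta^2V\geq-\big(2(n+1)^2+\eta\big)\eta V>-1.
$$
The left side is an integer, so it is non-negative. The Hodge index theorem gives $N\equiv0$.

This proves the first inequality of the theorem. The other two follow from it and from Fujita's bound $V\leq(n+1)^n<3n^n$ for K-semistable Fano manifolds \cite{Fuj18}.
\end{proof}

\section{Fano manifolds with small gap}\label{sec ex}
Here we construct the manifolds of Theorem \ref{thm ex}. Their stability is proved in Section \ref{sec stab}. From now on $n$ is sufficiently large, and
$$
k=\rho-2\geq2,\qquad R=\frac n{100k}\geq\frac15\sqrt{n\log n}.
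$$
All estimates as $n\to\infty$ are uniform in $k$.

\subsection*{Numerical data}
Let $h_1=\lfloor\sqrt n\rfloor+1$ and $h_2=\lceil(h_1^2-n)^{1/2}\rceil$. Put
$$m=h_1+h_2,\qquad\sigma=h_1-h_2-1,\qquad r=n+1-m\sigma.$$
Then $r-m=1+h_2^2-(h_1^2-n)$, so
\begin{equation}\label{eq mr}
m,\sigma,r=(1+o(1))\sqrt n,\qquad 1\leq r-m=O(n^{1/4}).
\end{equation}
In particular $m$, $\sigma$ and $r$ are $o(R)$.

By the prime number theorem, $(R,2R]$ contains at least $R/(2\log R)\geq k$ primes. Choose distinct primes $p_1,\dots,p_k$ in this interval, and let $P=p_1\cdots p_k$. By the Chinese remainder theorem, there are integers $p_i<c_i<2p_i$ such that
$$
\sum_{i=1}^k\frac{c_i}{p_i}=\kappa+\frac1P,\qquad\kappa\in\bZ.
$$
Clearly $k\leq\kappa<2k$. Write $c_i=g_i\sigma-s_i$ with integers $g_i\geq1$ and $0\leq s_i<\sigma$. Set
$$
n_i=p_i+rg_i+s_i\quad(1\leq i\leq k),\qquad n_0=n+1-\sum_{i=1}^kn_i.
$$
We have $rg_i\leq(2+o(1))p_i$. Hence $R<n_i\leq7R$ for $i\geq1$, and $n_0\geq0.9n$. Finally, put
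$$
\gamma=\sum_{i=1}^k\frac{g_i}{p_i},\qquad\lambda=\frac\gamma m,\qquad d=\kappa+\sum_{i=1}^k\frac{s_i}{p_i}+r\lambda,\qquad\tau=\frac d\lambda.
$$
The number $m\sigma\lambda=\kappa+\frac1P+\sum s_i/p_i$ lies between $k$ and $(2+o(1))k$. Therefore
\begin{equation}\label{eq d}
\frac1{100R}\leq\lambda\leq\frac3{100R},\qquad d=(n+1)\lambda-\frac1P,\qquad k\leq d\leq4k,
\end{equation}
and
\begin{equation}\label{eq tau}
0<n+1-\tau=\frac1{\lambda P}\leq100R^{1-k}<1.
\end{equation}

\subsection*{The construction}
We use the same symbol for a divisor and its pullbacks. Let $B=\prod_{i=1}^k\bP^{n_i-1}$, with hyperplane classes $H_i$ and blocks of homogeneous coordinates $x^{(i)}$. Let
$$
Y=\bP_B\Big(\OO_B^{\oplus n_0}\oplus\bigoplus_{i=1}^k\OO_B(p_iH_i)\Big)
$$
be the bundle of one-dimensional quotients, with tautological class $\xi$. It has dimension $n$. The summand $\OO_B(p_iH_i)$ defines a prime divisor $F_i\sim\xi-p_iH_i$, and
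$$-K_Y\sim(n_0+k)\xi+\sum_{i=1}^k(n_i-p_i)H_i.$$

Let $y$ be a block of $n_0$ further variables. Grade $\cR=\bC[y,x^{(1)},\dots,x^{(k)}]$ by $\frac1P\bZ$, with $\deg y=1$ and $\deg x^{(i)}=1/p_i$. Since the $p_i$ are pairwise coprime, $H^0(Y,t\xi)=\cR_t$ for integers $t\geq0$. Thus $\xi$ defines a birational morphism from $Y$ to the weighted projective space
$$W=\Proj\cR.$$
It contracts $F_i$ to $\Sigma_i=\{x^{(i)}=0\}$ and is an isomorphism elsewhere. The class $\xi$ descends to an ample, base point free Cartier divisor on $W$.

Choose general sections $f_1,\dots,f_r$ of the very ample divisor $G=\sum g_iH_i$ on $B$. They are also elements of $\cR_\gamma$. Let $B_1\subset B\times\bP^{r-1}$ be the blow-up of their common zero locus $Z$, with exceptional divisor $F_0$. The coordinate hyperplanes of $\bP^{r-1}$ pull back to the strict transforms $G_j$ of the divisors $\{f_j=0\}$. These have simple normal crossings.

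Let $B_2\to B_1$ be the base change of the map $[z_j]\mapsto[z_j^m]$ of $\bP^{r-1}$. It is a Galois cover with group $(\bZ/m)^{r-1}$, and $B_2$ is smooth. It is connected, since the cover is totally ramified over the coordinate points. Let $E$ be the pullback to $B_2$ of a hyperplane of the source $\bP^{r-1}$. Then $G\sim mE+F_0$, and
$$
K_{B_2}\sim K_B+(r-1)F_0+r(m-1)E\sim K_B+(r-1)G-(r-m)E.
$$

Put $Y_1=Y\times_BB_1$ and $Y_2=Y\times_BB_2$. Take a general $Q\in|2(n_0+k-\kappa)\xi|$ on $W$, and define $X\to Y_2$ to be the double cover branched along $Q$. By Bertini's theorem, $X$ is a smooth projective variety of dimension $n$.

\begin{prop}\label{prop X}
$X$ is a Fano manifold of Picard number $k+2$, and $\alpha(X)\leq1/\tau$.
\end{prop}
\begin{proof}
The formulas above give
\begin{equation}\label{eq KX}
-K_X\sim\kappa\xi+\sum_{i=1}^k(g_i+s_i)H_i+(r-m)E.
\end{equation}
All coefficients are positive, and $X\to W\times B\times\bP^{r-1}$ is finite. Hence $X$ is Fano.

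Substitute $H_i\sim_\bQ(\xi-F_i)/p_i$ and $E\sim_\bQ(G-F_0)/m$ in \eqref{eq KX}. This gives
\begin{equation}\label{eq disc}
-K_X\sim_\bQ d\xi-\sum_{i=0}^ka_iF_i,\qquad a_0=\frac{r-m}m,\quad a_i=\frac{s_i+rg_i/m}{p_i}\quad(i\geq1).
\end{equation}
Similarly, $E\sim_\bQ\lambda\xi-\frac1mF_0-\sum_{i\geq1}\frac{g_i}{mp_i}F_i$. Since $d=\tau\lambda$,
$$
-K_X\sim_\bQ\tau E+\frac{\tau-r+m}mF_0+\sum_{i=1}^k\frac1{p_i}\Big(\frac{\tau-r}mg_i-s_i\Big)F_i.
$$
By \eqref{eq tau} we have $\tau-r>m\sigma-1$. So the expression in parentheses exceeds $c_i-g_i/m>0$, and the right side is effective. Hence $\alpha(X)\leq1/\tau$.

For the Picard number, consider first $B_2\to\bP^{r-1}$. Every fiber is an intersection of $r-1$ members of $|G|$ in $B$, and contains the smooth variety $Z$ as an ample Cartier divisor. It is thus a connected complete intersection of dimension at least $3$ with isolated singularities, and hence is integral. By the Lefschetz theorem, $\Pic(B)$ restricts isomorphically to the Picard group of a smooth fiber. So $\rho(B_2)=k+1$.

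Every fiber of $X\to B_2$ is a double cover of $\bP^{n_0+k-1}$. Its branch divisor cuts out a fixed smooth hypersurface on the subspace $\bP^{n_0-1}$ with coordinates $y$, so the fiber is integral. The Picard group of a smooth fiber is generated by $\xi$. Hence $\rho(X)=k+2$.
\end{proof}

\section{K-stability of the examples}\label{sec stab}
We keep the notation of Section \ref{sec ex}, and also write $G_j$ for the divisor $\{f_j=0\}\sim_\bQ\gamma\xi$ on $W$. Let
$$
\Delta=\frac12Q+\Big(1-\frac1m\Big)\sum_{j=1}^rG_j
$$
on $W$, and let $\Delta_1$ be its strict transform on $Y_1$. The cover $\phi\colon X\to Y_1$ is Galois with group $\bZ/2\times(\bZ/m)^{r-1}$, and $K_X=\phi^*(K_{Y_1}+\Delta_1)$. So $(Y_1,\Delta_1)$ is klt, and by \eqref{eq disc}
$$
L_1:=-(K_{Y_1}+\Delta_1)\sim_\bQ d\xi-\Xi,\qquad \Xi:=\sum_{i=0}^ka_iF_i,
$$
is ample. Since $\Xi$ is exceptional over $W$, we have $-(K_W+\Delta)\sim_\bQ d\xi$, and for every $v$
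\begin{equation}\label{eq A}
A_{W,\Delta}(v)=A_{Y_1,\Delta_1}(v)+v(\Xi).
\end{equation}

We first estimate $\delta(W,\Delta;\xi)$ for a special choice of the $f_j$. Call them {\it binomial} if $f_j=M_j-M_j'$, where
\begin{itemize}
\item $M_j$ and $M_j'$ are monomials of multidegree $(g_1,\dots,g_k)$;
\item $M_j$ is squarefree, and all exponents in $M_j'$ are at most $3$;
\item no variable occurs in two of these $2r$ monomials.
\end{itemize}
Such a choice exists. Indeed, $r\lceil g_i/3\rceil\leq(\frac23+o(1))p_i$, so $rg_i+r\lceil g_i/3\rceil\leq n_i$.

For binomial $f_j$ and $J\subseteq\{1,\dots,r\}$, put $\cR^J=\cR/(f_j\mid j\in J)$ and $W_J=\Proj\cR^J$. At a singular point of the affine hypersurface $\{M_j=M_j'\}$, two variables of $M_j$ and one variable of $M_j'$ vanish. So this hypersurface is normal. Being a cone, it is also irreducible, and it is toric. The affine cone over $W_J$ is a product of such hypersurfaces with an affine space. Hence $W_J$ is a normal toric variety of dimension $n-|J|$, and $H^0(W_J,t\xi)=\cR^J_t$ for integers $t\geq0$.

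Each $\Sigma_i$ meets $W_J$ in codimension at least $n_i-r\geq3$. Away from the $\Sigma_i$, the space $W$ is smooth and its affine cone is a $\bC^*$-bundle. By adjunction $K_{W_J}$ is $\bQ$-Cartier, so $W_J$ is klt. For $j\notin J$, the divisor $G_j|_{W_J}=W_{J\cup\{j\}}$ is normal and Cartier in codimension two.

\begin{lem}\label{lem toric}
Let the $f_j$ be binomial, and let $Q$ be general. For every $J$ and every valuation $v$ over $W_J$,
$$A_{W_J,\frac12Q}(v)\geq\lambda(\dim W_J+1)\,S(\xi|_{W_J};v).$$
\end{lem}
\begin{proof}
Put $w=\dim W_J$. The invariant prime divisors $F$ on $W_J$ are of two kinds. The first is $\{x=0\}$, where $x$ is any variable absent from the equations; here $\ord_F(x)=1$. The second is $\{x=x'=0\}$, where $x$ divides $M_j$ and $x'$ divides $M_j'$ for some $j\in J$; here $\ord_F(x')=1$ and $\ord_F(x)\leq3$. In both cases all other variables have order $0$.

The monomials of degree $t$ divisible by no $M_j$, $j\in J$, form a torus eigenbasis of $\cR^J_t$, so they compute $S_t(\xi|_{W_J};\ord_F)$. This basis is a union of sets, one for each way of omitting a variable from every $M_j$. Each set consists of all monomials of degree $t$ in the remaining $w+1$ variables, and the overlaps have size $O(t^{w-1})$. In each set, the average exponent of a remaining variable $x$ is asymptotic to $t/((w+1)\deg x)\leq2Rt/(w+1)$. Hence $(w+1)S(\xi|_{W_J};\ord_F)\leq8R$.

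By Bertini's theorem, $(W_J,Q)$ is log canonical. Together with Theorem \ref{thm delta}(2), this gives
$$(w+1)S(\xi|_{W_J};v)\leq8R\,A_{W_J,0}(v)\leq16R\,A_{W_J,\frac12Q}(v)$$
for all $v$. Finally, $16R\lambda<1$ by \eqref{eq d}.
\end{proof}

\begin{prop}\label{prop W}
For general $f_1,\dots,f_r$ and $Q$, we have $\delta(W,\Delta;\xi)>d+\frac1{2P}$.
\end{prop}
\begin{proof}
We have $(n+1)\lambda=d+\frac1P$. By the openness of the klt condition and Theorem \ref{thm delta}(3), it suffices to prove that
$$A_{W,\Delta}(v)\geq\lambda(n+1)S(\xi;v)\quad\text{for all }v$$
when the $f_j$ are binomial and $Q$ is general. We follow the method of \cite{AZ}, giving the details because the $G_j$ need not be Cartier.

Fix a closed point $o\in W$, and let $J_o=\{j\mid o\in G_j\}$. For $J\subseteq J_o$, let $\Delta_J$ be the restriction of $\frac12Q+(1-\frac1m)\sum_{j\notin J}G_j$ to $W_J$. We prove by descending induction on $|J|$ that
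\begin{equation}\label{eq ind}
A_{W_J,\Delta_J}(v)\geq\lambda(\dim W_J+1)S(\xi|_{W_J};v)
\end{equation}
for all $v$ over $W_J$ whose center contains $o$. The case $J=J_o$ is Lemma \ref{lem toric}. The case $J=\emptyset$, for all $o$, is what we need.

Let $j\in J_o\setminus J$. Write $J'=J\cup\{j\}$, $G'=W_{J'}$ and $w=\dim W_J$, and fix $v$ as in \eqref{eq ind}. For $t\gg0$, choose a basis of $\cR^J_t$ compatible with the filtrations of both $v$ and $\ord_{G'}$. Its basis type divisor has the form $D_t=b_tG'+D_t'$, where $D_t'\geq0$ does not contain $G'$. We have $v(D_t)=S_t(\xi|_{W_J};v)$, and
\begin{equation}\label{eq bt}
\lim_{t\to\infty}b_t=S(\xi|_{W_J};\ord_{G'})=\frac1{(w+1)\gamma}.
\end{equation}
We claim that, as $t\to\infty$ and uniformly in the valuation $v'$ over $G'$,
\begin{equation}\label{eq res}
v'(D_t'|_{G'})\leq\Big(\frac w{w+1}+o(1)\Big)S(\xi|_{G'};v').
\end{equation}

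The basis elements of order $l$ along $G'$ have the form $f_j^lh$, and the elements $h$ restrict to a basis of $\cR^{J'}_{t-l\gamma}$. Given $\theta>0$, take $t_0$ from Theorem \ref{thm delta}(1) for $(G',\xi)$. For each class in $\frac1P\bZ/\bZ$, fix a monomial whose degree lies in that class and is at least $t_0$. These monomials are nonzero in the domain $\cR^{J'}$. Multiplication by one of them embeds $\cR^{J'}_{t-l\gamma}$ in $H^0(G',t_l\xi)$, where $t_l=t-l\gamma+O(1)$ is an integer with $t_l\geq t_0$. Hence
$$\sum_hv'(\operatorname{div}h|_{G'})\leq(1+\theta)\,t_l\,h^0(G',t_l\xi)\,S(\xi|_{G'};v').$$
Since $\vol(\xi|_{G'})=\gamma\vol(\xi|_{W_J})$, we have the asymptotic equalities
$$
\sum_{0\leq l\leq t/\gamma}t_l\,h^0(G',t_l\xi)\sim\frac{\vol(\xi|_{W_J})\,t^{w+1}}{(w-1)!\,(w+1)}\sim\frac w{w+1}\,t\,h^0(W_J,t\xi).
$$
This proves \eqref{eq res}.

Fix a rational number $0<\lambda'<\lambda$. By \eqref{eq res} and the induction hypothesis, the pair $(G',\Delta_{J'}+\lambda'(w+1)D_t'|_{G'})$ is klt near $o$ for $t\gg0$. By inversion of adjunction \cite[Theorem 5.50]{KM},
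$$\Big(W_J,\ \Delta_J+\frac1mG'+\lambda'(w+1)D_t'\Big)$$
is plt near $o$. By \eqref{eq bt}, $\lambda'(w+1)b_t\leq\lambda/\gamma=1/m$ for $t\gg0$. Therefore $A_{W_J,\Delta_J}(v)\geq\lambda'(w+1)v(D_t)$. Letting $t\to\infty$ and then $\lambda'\to\lambda$ gives \eqref{eq ind}.
\end{proof}

The margin $\frac1{2P}$ is very small, but the proportion of the volume lost in passing from $W$ to $Y_1$ is much smaller.

\begin{lem}\label{lem vol}
For general $f_1,\dots,f_r$, write $\vol(L_1)=(1-\theta)\vol(d\xi)$. Then
$$\theta\leq(k+1)\exp\Big(-\frac15\sqrt{n\log n}\Big).$$
\end{lem}
\begin{proof}
For divisible $t$, the space $H^0(tL_1)$ consists of the elements of $\cR_{td}$ vanishing to order at least $ta_i$ along each $F_i$. Hence $\theta\leq\sum_{i=0}^k\theta_i$, where $\theta_i$ is the limit of the codimension of the $i$-th condition divided by $\dim\cR_{td}$.

Let $i\geq1$. The order of a monomial along $F_i$ is the weighted degree of its $x^{(i)}$-part. As $t\to\infty$, the contributions of the $n+1$ variables to the degree, divided by $td$, equidistribute in the standard $n$-simplex. Therefore
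$$
\theta_i\leq n_i\binom n{n_i}\int_0^{a_i/d}s^{n_i-1}(1-s)^{n-n_i}\,\mathrm{d}s\leq\binom n{n_i}\Big(\frac{a_i}d\Big)^{n_i}\leq\Big(\frac{e\,n\,a_i}{n_id}\Big)^{n_i}.
$$
Here $n_id\geq Rk=n/100$ and $a_i\leq\sigma/R+3/m=o(1)$. Thus $\theta_i\leq e^{-R}\leq\exp(-\frac15\sqrt{n\log n})$.

For $i=0$, let $I=(f_1,\dots,f_r)\subset\cR$. Elements of $I^{ta_0}$ satisfy the condition along $F_0$. The binomial $f_j$ form a regular sequence, hence so do the general ones, and the two quotient rings have the same Hilbert function. In the binomial case, multiplication by a monomial embeds any graded piece in one of nearby integral degree. So, as $t\to\infty$,
$$
\max_{t'\leq td}\dim(\cR/I)_{t'}\leq(1+o(1))\,\gamma^r\vol(\xi)\frac{(td)^{n-r}}{(n-r)!}.
$$
The module $\cR/I^{ta_0}$ is filtered by $\binom{ta_0+r-1}r$ copies of $\cR/I$, generated in non-negative degrees. Using $\tau\geq n$, we get
$$
\theta_0\leq\binom nr\Big(\frac{a_0\gamma}d\Big)^r=\binom nr\Big(\frac{r-m}\tau\Big)^r\leq\Big(\frac{e(r-m)}r\Big)^r.
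$$
By \eqref{eq mr}, this is at most $\exp(-\frac15\sqrt n\log n)$ for large $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm ex}]
We have $P\leq n^k\leq\exp(\frac1{20}\sqrt{n\log n})$ and $d\leq4k$. By Lemma \ref{lem vol}, $\theta(2Pd+1)<1$ for large $n$. Equivalently,
$$
\mu:=\frac{d}{(1-\theta)(d+\frac1{2P})}<1.
$$
Let $v$ be a valuation over $Y_1$. Extend a basis of $H^0(tL_1)\subseteq H^0(td\xi)$ compatible with $v$, and let $t\to\infty$. This gives
$$(1-\theta)\big(S(L_1;v)+v(\Xi)\big)\leq d\,S(\xi;v).$$
By Proposition \ref{prop W} and \eqref{eq A},
$$
S(L_1;v)+v(\Xi)\leq\mu\big(A_{Y_1,\Delta_1}(v)+v(\Xi)\big).
$$
Since $v(\Xi)\geq0$, we conclude that $\delta(Y_1,\Delta_1;L_1)\geq1/\mu>1$. By Theorem \ref{thm K}, $X$ is K-polystable, so it admits a K\"ahler--Einstein metric \cite{CDS, Tia15}.

By Proposition \ref{prop X}, $X$ has Picard number $\rho$. In particular $X\not\cong\bP^n$, so $\eps(X)>0$ by Theorem \ref{thm J}. Proposition \ref{prop X} and \eqref{eq tau} give
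$$
\eps(X)\leq n+1-\tau\leq100R^{1-k}\leq100\Big(\frac{100\rho}n\Big)^{\rho-3},
$$
as required.
\end{proof}

\end{document}
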